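\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
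\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{When an action that stabilizes a gerbe of any degree\\ gives rise to a Lie group extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Lie group $G$ acts smoothly on a manifold $M$ and fixes the isomorphism class of a $p$-gerbe with connection. The lifts of its elements to the gerbe form an extension of $G$ by $H^p(M,\U(1))$. We show that the natural smooth structure on this extension makes it a Lie group if and only if $\Hom(H_p(M,\Z),\Z)$ is finitely generated. The degree $p$ is arbitrary, and $M$ may be non-orientable or infinite-dimensional. Without this condition, the extension need not admit any Lie group structure over $G$. We then construct the universal central extensions of the exact volume-preserving and the Hamiltonian diffeomorphism groups of closed manifolds of higher dimension. In the Hamiltonian case, the universal Lie algebra extension integrates whenever the symplectic class is rational, but not in general.
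\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ be a finite-dimensional abelian Lie group with Lie algebra $\fz$. A $p$-gerbe with connection $\cG$ on a manifold $M$ has $Z$-valued holonomy along $(p+1)$-cycles, and its curvature is a closed form $\omega\in\Omega^{p+2}(M,\fz)$. For $p=0$ it is a principal $Z$-bundle with connection, and for $p=1$ it is a bundle gerbe with connection. Suppose that a Lie group $G$ acts smoothly on $M$ and fixes the isomorphism class of $\cG$. The pairs $(g,A)$, with $A\colon g^*\cG\to\cG$ an isomorphism taken modulo higher morphisms, form an abelian extension
\begin{equation}\label{eq:ext}
H^p(M,Z)\longrightarrow \wG\longrightarrow G .
\end{equation}
We determine when this is an extension of Lie groups.

\paragraph{The KKS extension for bundles and bundle gerbes.}
For $p=0$ and connected $M$, the sequence \eqref{eq:ext} is the Kostant--Kirillov--Souriau (KKS) extension, whose Lie group structure is constructed in \cite{NV03,DJNV21}. For $p=1$, Janssens and Kristel \cite[Theorem A]{JK24} obtain a Fr\'echet--Lie group when $G$ is Fr\'echet and $M$ is connected, orientable and finite-dimensional with $H_1(M,\Z)$ finitely generated. They use the fusion product over the loop space, and point out that this ties their method to $p=1$. In higher degree, Diez, Janssens, Neeb and Vizman \cite{DJNV21} construct extensions by $\U(1)$, one homology class at a time, for actions by maps homotopic to the identity. For volume forms, they ask whether these descend from a single Lie group extension by $H^p(M,\U(1))$ \cite[\S5.3.4]{DJNV21}.

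\paragraph{KKS extensions in every degree.}
Our main result, proved in Section~\ref{sec:Lie}, is the following.

\begin{theorem*}[A]
Let $p\geq 0$, and let $M$ and $G$ be modelled on arbitrary locally convex spaces. Then $\wG$ has a canonical smooth structure (Definition~\ref{def:adm}), for which the group operations are smooth and $\wG\to G$ has smooth local sections. It is the smooth structure of a Lie group if and only if
\begin{equation}\label{eq:star}
\Hom(H_p(M,\Z),\Z)\ \text{is finitely generated,\quad or}\quad \exp\colon\fz\to Z\ \text{is injective.}\tag{$*$}
\end{equation}
In that case \eqref{eq:ext} is an abelian extension of Lie groups. It is functorial, and its Lie algebra is the central extension $\widehat\fg_\omega$ of $\fg$ by $H^p(M,\fz)$ given in \eqref{eq:LA} and \eqref{eq:bracket}. If $G$ is Fr\'echet and $M$ is finite-dimensional, then $\wG$ is Fr\'echet.
\end{theorem*}

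In the setting of \cite{JK24}, the group and the Lie algebra are the ones considered there. For $p=1$ and $Z=\U(1)$, condition \eqref{eq:star} says that $H^1(M,\Z)$ is finitely generated. This is weaker than finite generation of $H_1(M,\Z)$: the complement of a dyadic solenoid in $S^3$ has $H_1=\Z[\frac12]$ and $H^1=0$.

One might hope to remove \eqref{eq:star} by using some other smooth structure. This is impossible.

\begin{theorem*}[B]
For every $p\geq1$ there are a connected, orientable $(p+2)$-manifold $M$, a $p$-gerbe on $M$ with $Z=\U(1)$, and a smooth action of the Fr\'echet--Lie group $G=\R^{\N}$ fixing its class, such that no Lie group structures on $H^p(M,\U(1))$ and $\wG$ make \eqref{eq:ext} an extension of Lie groups.
\end{theorem*}

Our proof of Theorem A uses smooth singular cochains in place of loop spaces. A path in $G$ gives a chain homotopy, which lifts the path to $\wG$ up to an error determined by $\omega$. This error is a coboundary, and one linear splitting of the rational chain complex removes it smoothly.

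\paragraph{Universal central extensions.}
Janssens, Ryvkin and Vizman \cite{JRV24} found the universal central extension of the Lie algebra of exact divergence-free vector fields, and integrated it for closed $3$-manifolds by means of \cite{JK24}. In Section~\ref{sec:vol} we use Theorem A to do this in every dimension $n\geq3$, and answer the question of \cite{DJNV21}.

The universal central extension of the Hamiltonian diffeomorphism group of a closed surface is constructed in \cite{JK24}. For a closed, connected symplectic manifold $(M,\sigma)$ of dimension $2n$, the central extensions of the Lie algebra $\ham(M)\cong C_0^\infty(M)$ of functions with mean zero are classified \cite{Ro95,JV16} by the Roger cocycles
\begin{equation}\label{eq:Roger}
\psi_\alpha(f,g)=\int_M f\,dg\wedge\sigma^{n-1}\wedge\alpha,\qquad [\alpha]\in H^1(M,\R).
\end{equation}
For integral $[\sigma]$, Janssens and Vizman \cite{JV18} integrate a sublattice of these classes and leave the remaining ones open. Their sublattice is zero for K\"ahler manifolds with $n\geq2$. We write $\U(1)=\R/\Z$, and prove the following in Section~\ref{sec:ham}.

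\begin{theorem*}[C]
The Fr\'echet--Lie group $\Ham(M,\sigma)$ has a universal central extension.
\begin{enumerate}
\item If $[\sigma]$ is a real multiple of an integral class, then its Lie algebra is the universal central extension of $\ham(M)$.
\item If $[\sigma]$ is integral, then $\psi_\alpha$ integrates to a central extension of $\Ham(M,\sigma)$ by $\U(1)$ for all $[\alpha]\in n(n+1)H^1(M,\Z)$. For $M=\T^2\times\CP^{n-1}$ with $n\geq2$ and factors of unit period, no other class does.
\item Let $M=\T^2\times(S^2)^{n-1}$ with $n\geq3$ and a product form. If two of the spheres have areas $\mu_1,\mu_2$ with $(\mu_1/\mu_2)^2\notin\Q$, then no nontrivial central extension of $\ham(M)$ integrates, and the universal central extension of $\Ham(M,\sigma)$ is its simply connected cover.
\end{enumerate}
\end{theorem*}

We do not know whether the conclusion of (1) holds for all closed symplectic $4$-manifolds.

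\paragraph{Related work.}
Symmetries of higher gerbes are studied as smooth higher groups and as $L_\infty$-algebroids in \cite{FRS16,BMS21,BS23,BMNS26}. As in \cite{JK24}, we keep only the underlying $1$-group and ask for a manifold structure on it. Our cochain model is a variant of those in \cite{CS85,HS05}, and the use of paths in $G$ is close to the path group construction \cite{Vi08}. The passage from periods to universal extensions is due to Neeb \cite{Ne02a,Ne02b}. Our period formula uses the coupling class of \cite{GLS96}. The use of incommensurable periods to obstruct integration goes back to \cite{EK64,DL66}.

\section{Preliminaries: Gerbes and singular cochains}

\subsection{Conventions}

Manifolds are Hausdorff and modelled on locally convex spaces, and finite-dimensional ones are second countable. In an extension of Lie groups, the projection is required to be a smooth principal bundle. We write $Z$ additively and set $\Gamma=\ker(\exp\colon\fz\to Z)$.

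Let $C_k(M)$ be the group of smooth singular chains and $\mathcal Z_k(M)$ the group of cycles. The usual Mayer--Vietoris argument (convex sets, finite unions, directed unions) shows that this complex computes singular homology. We regard differential forms as cochains by integration, and write $\equiv$ for equality of cochains modulo coboundaries. We fix $\Q$-linear maps
\begin{equation}\label{eq:split}
\varsigma\colon C_k(M)\otimes\Q\to C_{k+1}(M)\otimes\Q\qquad\text{with}\qquad\partial\varsigma\partial=\partial .
\end{equation}
Set $K=H^p(M,Z)$ and $V=H^p(M,\fz)=\Hom(H_p(M,\Z),\fz)$. With the topology of pointwise convergence, $V$ is a product of copies of $\fz$. So a map into $V$ is smooth if its value on each cycle is smooth, and $V$ is Fr\'echet if $M$ is finite-dimensional.

\begin{lemma}\label{lem:discrete}
The kernel of $\exp\colon V\to K$ is $\Lambda=\Hom(H_p(M,\Z),\Gamma)$. It is discrete in $V$ if and only if \eqref{eq:star} holds.
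\end{lemma}
\begin{proof}
If $\exp v=0$, then $v$ is $\Gamma$-valued on cycles. Conversely, such a $v$ is represented by a $\Gamma$-valued cocycle, since $\mathcal Z_p(M)$ is a direct summand of $C_p(M)$.

For the second claim we may assume $\Gamma\cong\Z^r$ with $r>0$. Put $L=\Hom(H_p(M,\Z),\Z)$. Then $\Lambda$ is discrete if and only if the restriction $L\to\Z^F$ is injective for some finite set $F\subseteq H_p(M,\Z)$. This forces $L$ to be finitely generated. Conversely, if $L$ is finitely generated, choose $F$ so that the kernel has minimal rank. A nonzero kernel could be lowered in rank by adding one element to $F$, so the kernel is zero.
\end{proof}

\subsection{The groupoid of \texorpdfstring{$p$}{p}-gerbes with connection}

\begin{definition}\label{def:gerbe}
A \emph{$p$-gerbe} (with connection) on $M$ is a pair $\cG=(h,\omega)$ of a cochain $h\in C^{p+1}(M,Z)$ and a closed form $\omega\in\Omega^{p+2}(M,\fz)$ with $\delta h=\exp\omega$. Isomorphisms $(h,\omega)\to(h',\omega')$ exist only if $\omega=\omega'$. They are the classes $A\in C^p(M,Z)/\delta C^{p-1}(M,Z)$ with $\delta A=h-h'$, and they compose by addition.
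\end{definition}

Every $p$-gerbe has automorphism group $K$. A $(p+1)$-form $B$ gives the gerbe $(\exp B,dB)$. If $Z$ is connected, and hence divisible, then every closed form with periods in $\Gamma$ is a curvature, and restricting $h$ to cycles identifies isomorphism classes of gerbes with differential characters \cite{CS85}.

\subsection{Comparison with bundle gerbes}\label{sec:compare}

Let $M$ be finite-dimensional. We recall why Definition~\ref{def:gerbe} agrees with the geometric one. Let $\mathcal D$ be the Deligne complex $\underline Z\to\Omega^1_\fz\to\dots\to\Omega^{p+1}_\fz$, in degrees $0,\dots,p+1$. Let $\mathcal S$ be the complex of presheaves
\[
C^0(\,\cdot\,,Z)\to\dots\to C^p(\,\cdot\,,Z)\to\{\text{$p$-gerbes}\},
\]
whose last map is $A\mapsto(\delta A,0)$. There is a natural chain map $\mathcal D\to\mathcal S$, given by $f\mapsto f$ on functions, by $\alpha\mapsto\exp\alpha$ in intermediate degrees, and by $B\mapsto(\exp B,dB)$ in top degree. It is a quasi-isomorphism on convex charts. Indeed, both complexes there have cohomology $Z$ in degree $0$, the closed $(p+2)$-forms in degree $p+1$, and zero in between.

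The complex $\mathcal S$ is a truncation of the cone of $\exp\colon\Omega^{\geq p+2}_\fz\to C^*(\,\cdot\,,Z)$. Forms and singular cochains satisfy \v Cech descent, by partitions of unity and by the theorem on small simplices. Hence the natural maps
\[
\check C(M,\mathcal D)\longrightarrow\check C(M,\mathcal S)\longleftarrow\mathcal S(M)
\]
are isomorphisms on cohomology in degrees $\leq p+1$; here we pass to the limit over open covers. A chain map that is an isomorphism on $H^p$ and $H^{p+1}$ induces an equivalence between the groupoids of $(p+1)$-cocycles and $p$-cochains modulo coboundaries. So Definition~\ref{def:gerbe} is equivalent to the \v Cech--Deligne model, compatibly with pullback. For $p=1$, the latter describes bundle gerbes with connection and their $1$-isomorphisms modulo $2$-isomorphisms \cite{Wa07,NS11}. In particular, the group $\wG$ below is then the group of \cite{JK24}.

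\section{The group of isomorphisms of a \texorpdfstring{$p$}{p}-gerbe}

From now on, $\rho\colon G\times M\to M$ is a smooth action that fixes the class of $\cG=(h,\omega)$. Thus $g^*\omega=\omega$, and $g^*h-h$ is a coboundary, for all $g\in G$.

\subsection{The abelian extension as a group}

We define
\[
\wG=\{(g,A)\,;\ g\in G,\ A\in C^p(M,Z)/\delta C^{p-1}(M,Z),\ \delta A=g^*h-h\},
\]
with product $(g,A)(k,B)=(gk,k^*A+B)$. The kernel of the projection $q\colon\wG\to G$ is $K$. Conjugation by $(g,A)^{-1}$ acts on $K$ as $g^*$, so the extension is central over the identity component of $G$.

\subsection{Smooth families of isomorphisms}

For a manifold $W$, let $C^W_k(M)$ be the free abelian group on the smooth maps $W\times\Delta^k\to M$. These groups form a chain complex, which contains $C_*(M)$ as the families that are constant in $w\in W$. A smooth map $g\colon W\to G$ acts on it by $(g\tau)(w,x)=g_w\tau(w,x)$.

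For a homomorphism $T\colon C_*(M)\to C^W_{*+j}(M)$, we denote by $T_w$ its evaluation at $w$, and write $T_w^*a=a\circ T_w$ for a cochain $a$. A family of cochains $b_w\in C^k(M,\fz)$ is called \emph{smooth} if $w\mapsto b_w(c)$ is smooth for every chain $c$. For example, $T_w^*\omega$ is smooth.

\begin{definition}\label{def:adm}
A map $u\colon W\to\wG$, $u(w)=(g_w,A_w)$, is \emph{admissible} if $g$ is smooth and, locally on $W$,
\begin{equation}\label{eq:adm}
A_w\equiv T_w^*h+a+\exp b_w .
\end{equation}
Here $a\in C^p(M,Z)$ is constant, $b_w\in C^p(M,\fz)$ is smooth, and $T\colon C_*(M)\to C_{*+1}^W(M)$ satisfies $\partial T+T\partial=g-g_0$ for some constant $g_0\in G$.
\end{definition}

This definition involves no choices. Admissibility is local, it holds for constant maps, and it is preserved by precomposition with smooth maps. The admissible maps are the canonical smooth structure of Theorem A.

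Suppose that $W$ is a convex chart with base point $o$. The prism construction for the homotopies $(t,w,x)\mapsto\tau(o+t(w-o),x)$ gives an operator $Q\colon C^W_*(M)\to C^W_{*+1}(M)$ with
\begin{equation}\label{eq:Q}
\partial Q+Q\partial=\mathrm{id}-\mathrm{ev}_o .
\end{equation}
It maps constant families to constant families.

\begin{lemma}[Local lifts]\label{lem:lift}
Let $W$ be a convex chart and $g\colon W\to G$ a smooth map. Then $g$ has an admissible lift with $T=Qg$ and with any prescribed value over $g_o$.
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, $T=Qg$ satisfies $\partial T+T\partial=g-g_o$. With $\beta_w=T_w^*\omega$, we obtain
\[
\delta(T_w^*h)=g_w^*h-g_o^*h-\exp\beta_w .
\]
Since $g_w^*h-g_o^*h$ is a coboundary, $\beta_w(z)\in\Gamma$ for every $(p+1)$-cycle $z$. This value is continuous in $w$. Moreover $\beta_o=0$, because the prisms at $o$ factor through simplices of lower dimension. Hence $\beta_w(z)=0$ for all $w$.

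Put $b_w=\beta_w\circ\varsigma$, a smooth family with $b_o=0$. For every $(p+1)$-chain $c$, the chain $\varsigma\partial c-c$ is a rational cycle, so $\delta b_w=\beta_w$. Given $(g_o,A)\in\wG$, let $a=A-T_o^*h$. Then \eqref{eq:adm} defines $A_w$ with $A_o=A$ and $\delta A_w=g_w^*h-h$.
\end{proof}

\begin{lemma}[The fibre]\label{lem:fibre}
A map $k\colon W\to K\subseteq\wG$ is admissible if and only if every $o\in W$ has a neighbourhood on which $k_w=k_o+\exp v_w$, with $v$ a smooth map into $V$ and $v_o=0$.
\end{lemma}
\begin{proof}
Given $v$, the cocycles $b_w(c)=v_w([c-\varsigma\partial c])$ form a smooth family representing $v_w$. So \eqref{eq:adm} holds with $T=0$.

Conversely, suppose that \eqref{eq:adm} holds on a convex chart around $o$, with $\partial T+T\partial=1-g_0$. By \eqref{eq:Q},
\[
T-T_o=\partial QT-QT\partial+Q(1-g_0),
\]
and the last term is independent of $w$. Applying $h$, we find that $T_w^*h\equiv a'+\exp (QT)_w^*\omega$ for a constant $a'$. Hence $k_w\equiv k_o+\exp b'_w$ for a smooth family $b'_w$ with $b'_o=0$. Since $k_w$ and $k_o$ are cocycles, $\delta b'_w$ is $\Gamma$-valued, and so it vanishes by continuity. Take $v_w=[b'_w]$.
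\end{proof}

\begin{lemma}[Group operations]\label{lem:group}
Products and inverses of admissible maps are admissible.
\end{lemma}
\begin{proof}
Let $(g_w,A_w)$ be as in \eqref{eq:adm}. Let $(k_w,B_w)$ satisfy $B_w\equiv S_w^*h+a'+\exp b'_w$, with $\partial S+S\partial=k-k_0$. Then
\[
k_w^*A_w-k_0^*A_w\equiv S_w^*\delta A_w=S_w^*g_w^*h-S_w^*h .
\]
With $R=Tk_0+gS$, this gives
\[
k_w^*A_w+B_w\equiv R_w^*h+(k_0^*a+a')+\exp(k_0^*b_w+b'_w).
\]
Since $\partial R+R\partial=gk-g_0k_0$, the product is admissible.

If $u$ is an admissible lift of $g$, choose locally an admissible lift $u'$ of $g^{-1}$. Then $u'u$ is admissible and $K$-valued, so $(u'u)^{-1}$ is admissible by Lemma~\ref{lem:fibre}. Hence so is $u^{-1}=(u'u)^{-1}u'$.
\end{proof}

\section{Lie group structures}\label{sec:Lie}

Lemmas~\ref{lem:lift} and~\ref{lem:group} prove the first assertion of Theorem A. The other assertions are the three propositions below.

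\subsection{The Lie group extension}

\begin{proposition}\label{prop:Lie}
There is a manifold structure on $\wG$ whose smooth maps are exactly the admissible maps if and only if \eqref{eq:star} holds. It is then unique, it is modelled on $\fg\times V$, and it makes \eqref{eq:ext} an extension of Lie groups.
\end{proposition}
\begin{proof}
Assume \eqref{eq:star}. By Lemma~\ref{lem:discrete}, $K$ is a Lie group with identity component $V/\Lambda$. By Lemma~\ref{lem:fibre}, the smooth maps into $K$ are the admissible ones.

Cover $G$ by convex charts $U$, each with an admissible section $s\colon U\to\wG$. By Lemma~\ref{lem:group}, the bijection
\[
U\times K\to q^{-1}(U),\qquad(g,k)\mapsto s(g)k,
\]
identifies smooth maps into $U\times K$ with admissible maps into $q^{-1}(U)$. The transition functions $s(g)^{-1}s'(g)$ are therefore smooth. So $\wG$ is a smooth principal $K$-bundle whose smooth maps are the admissible maps. Multiplication and inversion are smooth by Lemma~\ref{lem:group}. Uniqueness holds because a manifold structure is determined by the smooth maps into it.

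Conversely, suppose that such a manifold structure exists. Take an admissible local section with $s(1)=1$. The map $x\mapsto s(q(x))^{-1}x$ is admissible and $K$-valued. On an open neighbourhood $O$ of $1$ it therefore equals $\exp\circ\, v$, with $v\colon O\to V$ smooth and $v(1)=0$. The map $\exp\colon V\to\wG$ is admissible, so it sends a convex neighbourhood $N$ of $0$ into $O$. The continuous function $y\mapsto v(\exp y)-y$ on $N$ takes values in the totally disconnected group $\Lambda$, so it vanishes. Thus $\exp$ is injective on $N$, and $\Lambda$ is discrete.
\end{proof}

\subsection{The central Lie algebra extension}

For $X\in\fg$, let $X_M(x)$ be the derivative of $g\mapsto gx$ at $1$ in the direction $X$. Define
\begin{equation}\label{eq:LA}
\widehat\fg_\omega=\Big\{(X,\phi)\in\fg\times\Hom(\mathcal Z_p(M),\fz)\,;\ \phi(\partial c)=\int_c i_{X_M}\omega\ \text{ for all }c\in C_{p+1}(M)\Big\},
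\end{equation}
with the topology of pointwise convergence on the second factor, and with the bracket
\begin{equation}\label{eq:bracket}
[(X,\phi),(Y,\phi')]=([X,Y],\,i_{Y_M}i_{X_M}\omega).
\end{equation}
If $M$ is finite-dimensional, de Rham's theorem identifies $\phi$ with a primitive of $i_{X_M}\omega$ modulo exact forms. For Fr\'echet $\fg$ this identification is topological, by the open mapping theorem. After changing the signs of $X_M$ and $\phi$, we obtain the Lie algebra of \cite{DJNV21,JK24}.

\begin{proposition}\label{prop:LA}
If \eqref{eq:star} holds, then the Lie algebra of $\wG$ is $\widehat\fg_\omega$.
\end{proposition}
\begin{proof}
For chains $c$ in $G$ and $c'$ in $M$, write $c\cdot c'=\rho_*(c\times c')$. Let $U$ be a convex chart of $G$ centred at $1$, and let $\ell_g$ be the segment from $1$ to $g$. Lemma~\ref{lem:lift} gives a section
\[
s(g)=(g,\,T_g^*h+a+\exp b_g),\qquad T_gc=\ell_g\cdot c,\qquad s(1)=1.
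\]
We use the coordinates $(g,v)\mapsto s(g)\exp v$ near $1\in\wG$.

Fix a $p$-cycle $z$. Let $\Omega^z$ be the left-invariant $2$-form on $G$ with $\Omega^z_1(X,Y)=\int_zi_{Y_M}i_{X_M}\omega$. Since $\omega$ is invariant, $\int_c\Omega^z=\int_{c\cdot z}\omega$ for all $2$-chains $c$. In particular $\Omega^z$ is closed. Let $\kappa^z$ be its radial primitive on $U$, which vanishes at $1$, and set
\[
\Theta^z=d\big(b_g(z)+v(z)\big)-\kappa^z .
\]
We claim that every smooth path $u(t)=(\gamma(t),A_t)$, $0\leq t\leq1$, in the coordinate domain satisfies
\begin{equation}\label{eq:transport}
\exp\int_u\Theta^z=A_1(z)-A_0(z)-h(\gamma\cdot z).
\end{equation}
Indeed, the square $c(r,t)=r\gamma(t)$ has boundary $\gamma+\ell_{\gamma(0)}-\ell_{\gamma(1)}-e$, with $e$ the constant path. Since $e$ bounds a constant $2$-simplex, $h(e\cdot z)=0$. Therefore
\[
h\big((\gamma+\ell_{\gamma(0)}-\ell_{\gamma(1)})\cdot z\big)=\exp\int_c\Omega^z=\exp\int_\gamma\kappa^z .
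\]
Substituting the formula for $s$ into the right-hand side of \eqref{eq:transport} proves the claim.

Left translation of $u$ by $(k,B)$ changes the right-hand side of \eqref{eq:transport} by $(\delta B-k^*h+h)(\gamma\cdot z)=0$. Applying this to short paths, we see that $\Theta^z$ agrees near $1$ with a left-invariant form. Since $d\Theta^z=-q^*\Omega^z$, the Maurer--Cartan equation gives
\begin{equation}\label{eq:MC}
\Theta^z_1([\xi,\eta])=\Omega_1^z(q_*\xi,q_*\eta)\qquad\text{for }\xi,\eta\in T_1\wG .
\end{equation}

Finally, the derivative of $g\mapsto T_g^*\omega$ at $1$ is $X\mapsto i_{X_M}\omega$. So $i_{X_M}\omega$ vanishes on cycles, by the proof of Lemma~\ref{lem:lift}, and $\Theta_1^z(X,v)=\int_{\varsigma z}i_{X_M}\omega+v(z)$. It follows that $\xi\mapsto(q_*\xi,\ z\mapsto\Theta^z_1(\xi))$ is a topological isomorphism $T_1\wG\to\widehat\fg_\omega$. By \eqref{eq:MC} it carries the Lie bracket to \eqref{eq:bracket}.
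\end{proof}

\begin{remark}\label{rk:pushout}
Let $Z=\U(1)$ and let $G$ be connected. Evaluation on $z$ pushes \eqref{eq:ext} out to a central extension of $G$ by $\U(1)$, on which $\Theta^z$ induces a left-invariant connection. By \eqref{eq:transport}, its holonomy along a loop $\gamma$ is $h(\gamma\cdot z)$. This holonomy determines the extension, which is the group of connection-preserving lifts of left translations. If $z$ is a closed oriented submanifold, we thus recover, up to sign, the extension obtained in \cite{DJNV21} by transgression along $z$.
\end{remark}

\subsection{Functoriality of the Lie group extension}

Let $G'$ act on $M'$, fixing the class of $\cG'=(h',\omega')$. As in \cite{JK24}, a morphism consists of a Lie group homomorphism $\pi\colon G\to G'$, a smooth map $f\colon M'\to M$ with $f\circ\pi(g)=g\circ f$, and an isomorphism $L\colon\cG'\to f^*\cG$. Direct substitution shows that
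\[
\widehat\pi(g,A)=(\pi(g),\ f^*A+\pi(g)^*L-L)
\]
is a homomorphism $\wG\to\widehat{G'}$, and that this assignment respects composition.

\begin{proposition}
The homomorphism $\widehat\pi$ preserves admissible maps. In particular, it is smooth if $M$ and $M'$ satisfy \eqref{eq:star}.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:lift}--\ref{lem:group}, every admissible map is locally of the form \eqref{eq:adm} with $T=Qg$. Let $T'=Q\pi(g)$. Then $f_*T'_w=T_wf_*$, so
\[
f^*T_w^*h=T_w'^*(h'-\delta L)\equiv T_w'^*h'-\pi(g_w)^*L+\pi(g_o)^*L .
\]
Hence $f^*A_w+\pi(g_w)^*L-L\equiv T_w'^*h'+a'+\exp f^*b_w$ for a constant $a'$.
\end{proof}

This completes the proof of Theorem A.

\subsection{An extension without any Lie group structure}

\begin{proof}[Proof of Theorem B]
Let $D$ be a small open ball in $\T^p=\R^p/\Z^p$, and let $f\in C_c^\infty(D)$ be nonzero. The forms $df$ and $f\,df$ are linearly independent over $\R$. So there is $\nu\in\Omega^{p-1}_c(D)$ with
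\[
\int_Ddf\wedge\nu=0\qquad\text{and}\qquad\int_Df\,df\wedge\nu=-\tfrac12 .
\]
Write $df\wedge\nu=d\lambda$ with $\lambda\in\Omega_c^{p-1}(D)$. Integration by parts gives $\int_D2\,df\wedge\lambda=1$.

Let $M$ be the connected sum of $\R^{p+2}$ with copies of $\T^2\times\T^p$, indexed by $j\in\N$ and attached along a locally finite family of balls. In each copy, choose the deleted ball disjoint from $\T^2\times\ol D$ and from $z_j=\{0\}\times\T^p$. We use coordinates $(x,y,r)$ on $\T^2\times D$, and extend forms by zero. In the $j$-th copy, $2\,df\wedge\lambda$ is a Thom form for $\T^2\times\{\mathrm{pt}\}$. It defines an integral class $e_j\in H^p(M,\R)$ with $e_j(z_j)=1$.

Let $\cG=(\exp B,dB)$, where $B=dx\wedge dy\wedge\nu$ in every copy. Let $g=(s_j,t_j)_{j}\in G=\prod_{j}\R^2$ act on the $j$-th copy of $\T^2\times D$ by
\[
(x,y,r)\mapsto(x+s_jf(r),\ y+t_jf(r),\ r),
\]
and trivially elsewhere. This action is smooth. We have $g^*B-B=d\alpha_g$, where $\alpha_g=(s_j\,dy-t_j\,dx)\wedge\lambda$ in the $j$-th copy. So $G$ fixes the class of $\cG$, and $(g,\exp\alpha_g)\in\wG$. Since $K$ is central, the commutator of lifts of $g$ and $k=(s_j',t_j')_j$ does not depend on the lifts. It equals
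\[
c(g,k)=\exp\big[(k^*\alpha_g-\alpha_g)-(g^*\alpha_k-\alpha_k)\big]=\exp\sum_j(s_jt_j'-t_js_j')\,e_j .
\]

Suppose that \eqref{eq:ext} is an extension of Lie groups, for some Lie group structures on $K$ and $\wG$. Using a smooth local section, we see that $c\colon G\times G\to K$ is smooth near $(0,0)$. Let $O\subseteq K$ be a convex chart around $0$, and choose a neighbourhood $N\subseteq G$ of $0$ such that $c$ maps $N\times N$ smoothly into $O$. For large $j$, the set $N$ contains the whole $j$-th factor $\R^2$. Hence $\gamma(t)=\exp(te_j)$ is a smooth homomorphism $\R/\Z\to K$ with image in $O$.

The Maurer--Cartan form $\vartheta$ of the abelian Lie group $K$ is closed. For every continuous linear functional $l$ on the Lie algebra of $K$, the form $l\circ\vartheta$ is therefore exact on $O$. It follows that $l(\gamma'(0))=\oint_\gamma l\circ\vartheta=0$. So $\gamma'(0)=0$, and the homomorphism $\gamma$ is constant. But $\gamma(\frac12)$ takes the value $\frac12\in\R/\Z$ on $z_j$, a contradiction.
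\end{proof}

\section{Exact volume-preserving diffeomorphisms}\label{sec:vol}

\subsection{Periods and universal extensions}

An abelian Lie group $A$ is \emph{regular} if its identity component is the quotient of a complete locally convex space by a discrete subgroup $\Gamma_A$. We consider only central extensions with regular kernel. Such an extension of $G$ is \emph{universal} if it has a unique smooth homomorphism over $G$ to every other one.

The \emph{periods} of a continuous $2$-cocycle on $\fg$ are the integrals of its left-invariant $2$-form over smooth maps $S^2\to G$. We use two results of Neeb \cite[Theorem 7.12]{Ne02a} on a central extension of a connected Fr\'echet--Lie group $G$ by $A$, with Lie algebra cocycle $\psi$:
\begin{itemize}
\item[(N1)] The periods of $\psi$ lie in $\Gamma_A$.
\item[(N2)] If $G$ is simply connected and $\psi$ is a coboundary, then the extension splits.
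\end{itemize}
The next statement is a form of the recognition principle of \cite{Ne02b}. We include a proof based on Theorem A.

\begin{proposition}\label{prop:univ}
Let $G$ be a connected Fr\'echet--Lie group. Suppose that $\fg$ is perfect and has a universal central extension $\widehat\fg=\fg\oplus_\psi E$ with $\dim E<\infty$. Let $\Pi\subseteq E$ be the group of periods of $\psi$, and let $E_0$ be the identity component of $\ol\Pi$. Then there is a simply connected central extension $G^u\to G$ with Lie algebra $\widehat\fg/E_0$, and the identity component of its kernel is $E/\ol\Pi$. Every simply connected central extension with this Lie algebra extension is universal.
\end{proposition}
\begin{proof}
Let $Z=E/\ol\Pi$, with Lie algebra $E/E_0$. On the simply connected cover $\widetilde G$, the cocycle $\psi$ defines a closed, left-invariant, $E/E_0$-valued $2$-form. By the Hurewicz theorem its periods lie in $\ol\Pi/E_0$, so it is the curvature of a $0$-gerbe. Left translations fix the class of this gerbe, because $H^1(\widetilde G,Z)=0$. Theorem A, with $M=\widetilde G$ and $p=0$, gives a central extension of $\widetilde G$ by $Z$. Evaluating \eqref{eq:bracket} at $1\in\widetilde G$ identifies its Lie algebra with $\widehat\fg/E_0$.

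Let $G^u$ be its simply connected cover. An element of $\ker(G^u\to G)$ acts on the perfect Lie algebra $\widehat\fg/E_0$ by an automorphism covering $\mathrm{id}_\fg$, and hence trivially. So this kernel is central. Its identity component covers $Z$, and equals $Z$ by (N1), since $\Pi+E_0=\ol\Pi$.

Now let $H\to G$ be a central extension by $A$, and let $F\colon\widehat\fg\to\mathfrak h$ be the homomorphism given by universality. By (N1), $F(\Pi)\subseteq\Gamma_A$. As $\Gamma_A$ is discrete, $F(E_0)=0$. Thus the pullback of $H$ to $G^u$ splits at the Lie algebra level, and (N2) gives a homomorphism $G^u\to H$ over $G$. Two such homomorphisms differ by a homomorphism $G^u\to A$, which is trivial because $\widehat\fg/E_0$ is perfect. This paragraph used only that $G^u$ is simply connected with Lie algebra $\widehat\fg/E_0$.
\end{proof}

\subsection{The universal central extension in dimension \texorpdfstring{$n\geq3$}{n>=3}}

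Let $M$ be a closed, connected manifold of dimension $n\geq3$, with a volume form $\mu$ of total volume $1$. Choose an $(n-2)$-gerbe $\cG$ with $Z=\U(1)$ and curvature $\mu$. The stabilizer $\Diff(M,[\cG])$ of its class is a Fr\'echet--Lie group \cite[Proposition 3.8]{DJNV21}. Its Lie algebra consists of the vector fields $X$ for which $i_X\mu$ is exact, and we denote its identity component by $\Diff_\ex(M,\mu)$.

\begin{theorem}\label{thm:vol}
There is an abelian extension of Fr\'echet--Lie groups
\[
H^{n-2}(M,\U(1))\longrightarrow\widehat{\Diff}(M,[\cG])\longrightarrow\Diff(M,[\cG])
\]
with Lie algebra $\Omega^{n-2}(M)/d\Omega^{n-3}(M)$. The simply connected cover of its identity component is the universal central extension of $\Diff_\ex(M,\mu)$.
\end{theorem}
\begin{proof}
The first claim is Theorem A with $p=n-2$. By \cite{JRV24}, the Lie algebra of $\Diff_\ex(M,\mu)$ is perfect, and $\Omega^{n-2}(M)/d\Omega^{n-3}(M)$ is its universal central extension. By (N1) the periods lie in $\Lambda$, so $E_0=0$. The second claim follows from Proposition~\ref{prop:univ} and its proof.
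\end{proof}

The individual circle extensions of $\Diff_\ex(M,\mu)$ go back to \cite{Is96,HV04}. By Remark~\ref{rk:pushout}, those obtained by transgression along submanifolds descend from the extension in Theorem~\ref{thm:vol}, as asked in \cite[\S5.3.4]{DJNV21}.

\section{The universal central extension of \texorpdfstring{$\Ham(M,\sigma)$}{Ham(M)}}\label{sec:ham}

Let $(M,\sigma)$ be closed and connected, of dimension $2n$. The group $\Ham(M,\sigma)$ is a regular Fr\'echet--Lie group \cite[\S43]{KM97}. We identify its Lie algebra with $C_0^\infty(M)$ by $i_{X_f}\sigma=-df$. Choose closed forms $\alpha_1,\dots,\alpha_b$ representing a basis of $H^1(M,\Z)$. By \cite{JV16}, $\ham(M)$ is perfect, and its universal central extension is given by the cocycle $\psi=(\psi_{\alpha_1},\dots,\psi_{\alpha_b})$ with values in $\R^b$. So Proposition~\ref{prop:univ} applies, and it remains to study the period group $\Pi\subseteq\R^b$.

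\subsection{The periods of the Roger cocycles}

Let $\varphi\colon S^2\to\Ham(M,\sigma)$ be smooth. Write $S^3=D_+\cup D_-$ with $S^2=\partial D_+$. Let $P\to S^3$ be the bundle obtained by gluing $D_+\times M$ to $D_-\times M$ along $(w,x)\mapsto(w,\varphi_w(x))$, oriented by $D_+\times M$. The pair $(P,M)$ is $2$-connected. Hence $H_k(M,\Z)\to H_k(P,\Z)$ is bijective for $k=1$ and surjective for $k=2$.

\begin{proposition}\label{prop:period}
The class $[\sigma]$ extends uniquely to $u\in H^2(P,\R)$. If $a\in H^1(P,\R)$ extends $[\alpha]$, then the period of $\psi_\alpha$ along $\varphi$ is
\begin{equation}\label{eq:period}
-\frac{1}{n(n+1)}\,\big\langle u^{n+1}\cup a,[P]\big\rangle .
\end{equation}
In particular, if $[\sigma]$ is integral, then $\Pi\subseteq\frac1{n(n+1)}\Z^b$.
\end{proposition}
\begin{proof}
Let $\xi\in\Omega^1(S^2,C_0^\infty(M))$ be the left logarithmic derivative of $\varphi$, regarded as a $1$-form on $S^2\times M$. In local coordinates $(s,t)$ on $S^2$, write $\xi=f\,ds+g\,dt$. With $F(w,x)=\varphi_w(x)$, we claim that
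\[
F^*\sigma=\sigma+d\xi .
\]
The two sides agree on pairs of vectors of which at least one is tangent to $M$. Their difference is closed, and is therefore pulled back from $S^2$. Its value on $(\partial_s,\partial_t)$ is $\sigma(X_f,X_g)-\partial_sg+\partial_tf$. This function has mean zero on $M$, so the difference vanishes.

Let $\chi$ be a radial function on $D_+$ that is $0$ near the centre and $1$ near the boundary. Extend $\xi$ radially and put $\eta=\chi\xi$. The forms $\sigma+d\eta$ on $D_+\times M$ and $\sigma$ on $D_-\times M$ glue to a closed form, whose class $u$ extends $[\sigma]$. The extension is unique by the surjectivity on $H_2$. Since $\sigma^{n+1}=0$,
\[
(\sigma+d\eta)^{n+1}=d\,\mathrm{CS}(\eta),\qquad\mathrm{CS}(\eta)=\sum_{k=0}^n\binom{n+1}{k+1}\,\eta\wedge(d\eta)^k\wedge\sigma^{n-k}.
\]
On $S^2\times M$ the form $\mathrm{CS}(\xi)$ is closed, because $(F^*\sigma)^{n+1}=0$, and $a$ restricts to $[\alpha]$. Stokes' theorem therefore gives
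\[
\langle u^{n+1}\cup a,[P]\rangle=\int_{S^2\times M}\mathrm{CS}(\xi)\wedge\alpha .
\]
Only the part of $\mathrm{CS}(\xi)$ of degree $2$ along $S^2$ contributes. It comes from $k=1$, and equals
\[
-\binom{n+1}2\,ds\wedge dt\wedge(f\,d_Mg-g\,d_Mf)\wedge\sigma^{n-1}.
\]
Wedging with $\alpha$ and integrating over $M$ gives $-n(n+1)\psi_\alpha(f,g)\,ds\wedge dt$. This proves \eqref{eq:period}.

If $[\sigma]$ and $[\alpha]$ have integral periods, then so do $u$ and $a$, by the surjectivity on $H_2$ and $H_1$. The pairing in \eqref{eq:period} is then an integer.
\end{proof}

\subsection{Periods from loop groups}

Let $\sigma_{\mathrm{FS}}$ be the Fubini--Study form for which a line has area $1$.

\begin{lemma}\label{lem:loop}
Let $r\geq2$, and let $(N,\sigma_N)$ be a closed, simply connected symplectic manifold of dimension $2n-2r$. Equip $M=\T^2\times\CP^{r-1}\times N$ with $\sigma=\lambda\,dx\wedge dy+\mu\,\sigma_{\mathrm{FS}}+\sigma_N$, where $\lambda,\mu>0$. Then $\Pi\supseteq c\,\Z^2$ with respect to the basis $dx,dy$, where
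\[
c=\binom{n-1}{r-1}\frac{\mu^{r+1}}{r(r+1)}\int_N\sigma_N^{\,n-r}.
\]
\end{lemma}
\begin{proof}
For $\xi\in\mathfrak{su}(r)$, the normalized Hamiltonian of $\xi$ on $(\CP^{r-1},\sigma_{\mathrm{FS}})$ is $m_\xi([z])=\pm\frac1{2\pi i}\,z^*\xi z/z^*z$, with a fixed sign. The fourth moments of the unit sphere in $\mathbb C^r$ give
\[
\int_{\CP^{r-1}}m_\xi m_\eta\,\sigma_{\mathrm{FS}}^{r-1}=\frac{\langle\xi,\eta\rangle}{r(r+1)},\qquad\text{where }\ \langle\xi,\eta\rangle=-\frac{\operatorname{tr}(\xi\eta)}{4\pi^2}.
\]
For a loop $\xi\in C^\infty(\R/\Z,\mathfrak{su}(r))$, define $f_\xi\in C_0^\infty(M)$ by $f_\xi=\mu\,m_{\xi(y)}([z])$. These functions do not depend on $x$, so their Poisson brackets are computed on $\CP^{r-1}$. Hence $\xi\mapsto f_\xi$ is a continuous Lie algebra homomorphism. The loop group $L\SU(r)$ is simply connected and $\Ham(M,\sigma)$ is regular, so it integrates to a smooth homomorphism $L\SU(r)\to\Ham(M,\sigma)$ \cite[Theorem 40.3]{KM97}.

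Since $dx\wedge dy$ has zero wedge product with $dx$ and with $dy$, formula \eqref{eq:Roger} yields
\[
\psi_{dx}(f_\xi,f_\eta)=\pm c\int_0^1\langle\xi(y),\eta'(y)\rangle\,dy,\qquad\psi_{dy}(f_\xi,f_\eta)=0 .
\]
The integral on the right is the basic cocycle of the loop algebra, whose group of periods is $\Z$ \cite[\S4.4]{PS86}. So $(c,0)\in\Pi$. Exchanging $x$ and $y$ shows that $(0,c)\in\Pi$.
\end{proof}

\subsection{Integrability and its failure}

\begin{proof}[Proof of Theorem C]
The universal central extension exists by Proposition~\ref{prop:univ}.

(1) If $[\sigma]$ is $t$ times an integral class, then \eqref{eq:period} gives $\Pi\subseteq\frac{t^{n+1}}{n(n+1)}\Z^b$. So $\Pi$ is discrete, and $E_0=0$.

(2) Let $[\sigma]$ be integral and $[\alpha]\in n(n+1)H^1(M,\Z)$. By Proposition~\ref{prop:period}, $[\alpha]$ defines a character of $\R^b/\Pi$, which is the identity component of the kernel of the universal extension. Since $\U(1)$ is divisible, this character extends to the whole kernel. The pushout along it integrates $\psi_\alpha$. For $M=\T^2\times\CP^{n-1}$, Lemma~\ref{lem:loop} with $r=n$ and $\lambda=\mu=1$ gives $\Pi=\frac1{n(n+1)}\Z^2$. By (N1), no other class integrates to an extension by $\U(1)$.

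(3) Let $\mu_1,\dots,\mu_{n-1}$ be the areas of the spheres. Apply Lemma~\ref{lem:loop} with $r=2$, first to the sphere of area $\mu_1$ and then to the sphere of area $\mu_2$. This gives
\[
\Pi\supseteq\frac{(n-1)!}{6}\,\mu_1\cdots\mu_{n-1}\,\big(\mu_1^2\,\Z^2+\mu_2^2\,\Z^2\big).
\]
As $(\mu_1/\mu_2)^2$ is irrational, $\Pi$ is dense in $\R^2$, and $E_0=\R^2$. By Proposition~\ref{prop:univ}, the simply connected cover of $\Ham(M,\sigma)$ is universal. It maps to every central extension of $\Ham(M,\sigma)$, so every integrable central extension of $\ham(M)$ splits.
\end{proof}

\begin{remark}
The extensions in Theorem C(2) pull back to the identity component of the quantomorphism group. So for every closed prequantizable manifold, the integrable classes considered in \cite{JV18} contain a lattice of full rank in $H^1(M,\R)$.
\end{remark}

\begin{thebibliography}{BMNS26}
\small
\bibitem[BMNS26]{BMNS26} S.~Bunk, L.~M\"uller, J.~Nuiten and R.~J.~Szabo, \emph{Symmetries and higher-form connections in derived differential geometry}, arXiv:2602.03441.

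\bibitem[BMS21]{BMS21} S.~Bunk, L.~M\"uller and R.~J.~Szabo, \emph{Smooth 2-group extensions and symmetries of bundle gerbes}, Comm. Math. Phys. \textbf{384} (2021), 1829--1911.

\bibitem[BS23]{BS23} S.~Bunk and C.~S.~Shahbazi, \emph{Higher geometric structures on manifolds and the gauge theory of Deligne cohomology}, arXiv:2304.06633.

\bibitem[CS85]{CS85} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric invariants}, Lecture Notes in Math. \textbf{1167}, Springer, 1985, 50--80.

\bibitem[DJNV21]{DJNV21} T.~Diez, B.~Janssens, K.-H.~Neeb and C.~Vizman, \emph{Central extensions of Lie groups preserving a differential form}, Int. Math. Res. Not. \textbf{2021:5}, 3794--3821; arXiv:1906.03234.

\bibitem[DL66]{DL66} A.~Douady and M.~Lazard, \emph{Espaces fibr\'es en alg\`ebres de Lie et en groupes}, Invent. Math. \textbf{1} (1966), 133--151.

\bibitem[EK64]{EK64} W.~T.~van Est and Th.~J.~Korthagen, \emph{Non-enlargible Lie algebras}, Indag. Math. \textbf{26} (1964), 15--31.

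\bibitem[FRS16]{FRS16} D.~Fiorenza, C.~L.~Rogers and U.~Schreiber, \emph{Higher $\U(1)$-gerbe connections in geometric prequantization}, Rev. Math. Phys. \textbf{28} (2016); arXiv:1304.0236.

\bibitem[GLS96]{GLS96} V.~Guillemin, E.~Lerman and S.~Sternberg, \emph{Symplectic Fibrations and Multiplicity Diagrams}, Cambridge Univ. Press, 1996.

\bibitem[HS05]{HS05} M.~J.~Hopkins and I.~M.~Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem[HV04]{HV04} S.~Haller and C.~Vizman, \emph{Non-linear Grassmannians as coadjoint orbits}, Math. Ann. \textbf{329} (2004), 771--785.

\bibitem[Is96]{Is96} R.~S.~Ismagilov, \emph{Representations of Infinite-Dimensional Groups}, Transl. Math. Monogr. \textbf{152}, Amer. Math. Soc., 1996.

\bibitem[JK24]{JK24} B.~Janssens and P.~Kristel, \emph{How an action that stabilizes a bundle gerbe gives rise to a Lie group extension}, arXiv:2401.13453.

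\bibitem[JRV24]{JRV24} B.~Janssens, L.~Ryvkin and C.~Vizman, \emph{Universal central extension of the Lie algebra of exact divergence-free vector fields}, arXiv:2409.05182.

\bibitem[JV16]{JV16} B.~Janssens and C.~Vizman, \emph{Universal central extension of the Lie algebra of Hamiltonian vector fields}, Int. Math. Res. Not. \textbf{2016:16}, 4996--5047.

\bibitem[JV18]{JV18} B.~Janssens and C.~Vizman, \emph{Integrability of central extensions of the Poisson Lie algebra via prequantization}, J. Symplectic Geom. \textbf{16} (2018), 1351--1375.

\bibitem[KM97]{KM97} A.~Kriegl and P.~W.~Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem[Ne02a]{Ne02a} K.-H.~Neeb, \emph{Central extensions of infinite-dimensional Lie groups}, Ann. Inst. Fourier \textbf{52} (2002), 1365--1442.

\bibitem[Ne02b]{Ne02b} K.-H.~Neeb, \emph{Universal central extensions of Lie groups}, Acta Appl. Math. \textbf{73} (2002), 175--219.

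\bibitem[NS11]{NS11} T.~Nikolaus and C.~Schweigert, \emph{Equivariance in higher geometry}, Adv. Math. \textbf{226} (2011), 3367--3408.

\bibitem[NV03]{NV03} K.-H.~Neeb and C.~Vizman, \emph{Flux homomorphisms and principal bundles over infinite dimensional manifolds}, Monatsh. Math. \textbf{139} (2003), 309--333.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford Univ. Press, 1986.

\bibitem[Ro95]{Ro95} C.~Roger, \emph{Extensions centrales d'alg\`ebres et de groupes de Lie de dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations}, Rep. Math. Phys. \textbf{35} (1995), 225--266.

\bibitem[Vi08]{Vi08} C.~Vizman, \emph{The path group construction of Lie group extensions}, J. Geom. Phys. \textbf{58} (2008), 860--873.

\bibitem[Wa07]{Wa07} K.~Waldorf, \emph{Algebraic Structures for Bundle Gerbes and the Wess--Zumino Term in Conformal Field Theory}, PhD thesis, Universit\"at Hamburg, 2007.
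\end{thebibliography}
\end{document}
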